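\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{prp}{Proposition}
\newtheorem{crl}{Corollary}
\newtheorem{cnj}{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Conf}{\mathrm{Conf}}

\title{Inscribed Figure-Eight Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $v_2$ and $v_3$ be the first two Vassiliev invariants. We prove that if $v_2(K)+v_3(K)$ is odd, then every regular analytic curve of type $K$ has an inscribed octagon which is a figure-eight knot. Seven vertices, the fewest possible, suffice for an open dense set of smooth curves. This answers a question of Hugelmeyer by showing that a nontrivial knot other than the trefoil can be forced to appear. The conclusion fails for the $(2,q)$ torus knots. We also show that every Vassiliev invariant of order $d$ is detected by inscribed polygons with at most $4d+1$ vertices.
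\end{abstract}

\section{Introduction}

By a \emph{curve} we mean a smooth $\Z$-periodic map $\gamma:\R\to\R^3$ which is injective modulo $\Z$ and has nowhere zero derivative. An \emph{inscribed $n$-gon} is the closed polygon with successive vertices $\gamma(t_1),\dots,\gamma(t_n)$, where $t_1<\dots<t_n<t_1+1$.

Hugelmeyer \cite{Hu} proved that an analytic curve has an inscribed hexagonal trefoil whenever the coefficient $v_2$ of $z^2$ in its Conway polynomial is nonzero. Yoshida \cite{Yo} went on to study the handedness of these trefoils, and smooth curves with odd $v_2$. At the end of \cite{Hu} it is asked whether, for some nontrivial knot types $K_1,K_2$ and some $n\geq 7$, every analytic curve of type $K_1$ has an inscribed $n$-gon of type $K_2$. A hexagon can always be given an extra vertex, so the issue is whether anything other than a trefoil can be forced. As far as we know, no example has been found.

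Let $v_3$ be the integer-valued Vassiliev invariant of order three which takes the values $0$, $1$ and $-1$ on the unknot, the right trefoil and the left trefoil.

\begin{thm}\label{main}
Suppose that $v_2(K)+v_3(K)$ is odd. Then every analytic curve of type $K$ has an inscribed octagon which is a figure-eight knot. Among all curves of type $K$, those with an inscribed heptagon which is a figure-eight knot form an open dense set in the $C^\infty$ topology.
\end{thm}

The hypothesis holds for the figure-eight knot $4_1$ itself, for $5_2$, $6_1$ and $6_3$, and for the $(3,4)$ torus knot. Since $v_2$ and $v_3$ are additive, it holds for exactly one of $J$ and $J\#4_1$, whatever the knot $J$. It cannot simply be dropped: every $(2,q)$ torus knot has an analytic representative with no inscribed figure-eight at all (Proposition \ref{torus}).

If we do not insist on naming the inscribed knot, a theorem of Goussarov gives a statement for invariants of every order.

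\begin{thm}\label{general}
Let $v$ be an integer-valued Vassiliev invariant of order at most $d$, where $d\geq1$, and let $\gamma$ be an analytic curve of nontrivial type $K$. Then $v(K)$ is an integer linear combination of the values of $v$ on inscribed polygonal knots with at most $4d+1$ vertices.
\end{thm}

To prove Theorem \ref{main}, we study inscribed paths of six edges in which the first edge crosses the fourth, the second crosses the sixth, and the third crosses the fifth. Such a path closes up to a singular heptagon, one of whose resolutions has to be a figure-eight. After imposing a normalization at each crossing, we obtain a one-dimensional family of paths. We extract a mod $2$ knot invariant from this family and identify it as $v_2+v_3$. We then use analyticity to show that, when the invariant is nonzero, some member of the family can be resolved without leaving the curve.

This outline is modeled on \cite{Hu}. From that paper we also adapt the cancellation argument in Proposition \ref{order}, the stretching of heights in Proposition \ref{hexagram}, and the use of an extreme point in Proposition \ref{dichotomy}. The idea of computing Vassiliev invariants from special configurations of points on a knot appears in \cite{BCSS} for collinear points and in \cite{Fl} for concyclic points.

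\section{A Cycle in Configuration Space}

Homology and intersection numbers are taken mod $2$ throughout. We write $\Conf_n$ for the space of $n$-tuples of distinct points of $\R^3$. A line, together with $\infty$, counts as a circle.

Let $X\subset\Conf_4$ be the set of quadruples $(a,b;c,d)$ lying on a circle on which $\{a,b\}$ separates $\{c,d\}$. Given three of the points, the fourth ranges over an arc, so $X$ is a closed submanifold of codimension two. The condition is M\"obius invariant. If a quadruple in $X$ is not collinear, then the segments $ab$ and $cd$ are the diagonals of a convex quadrilateral. If it is collinear, then exactly one of $a,b$ lies between $c$ and $d$.

Given points $x_1,\dots,x_7$, let $e_i$ be the segment from $x_i$ to $x_{i+1}$, for $1\leq i\leq 6$. We consider the three quadruples
\[
A=(x_3,x_4;x_5,x_6),\qquad B=(x_1,x_2;x_4,x_5),\qquad C=(x_2,x_3;x_6,x_7).
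\]
They pair $e_3$ with $e_5$, $e_1$ with $e_4$, and $e_2$ with $e_6$. We are interested in the condition $(A,B,C)\in X^3$, which has codimension six. No quadruple contains both $x_1$ and $x_7$, so the condition still makes sense when these two points coincide. We look at that case first.

Let $\Theta_1\subset\Conf_6$ be the set of sextuples which lie on a circle in the cyclic order
\[
x_1,\ x_3,\ x_6,\ x_4,\ x_2,\ x_5 .
\]
Define $\Theta_{1+j}$ by adding $j$ to every subscript mod $6$. Adding $3$ reverses the cyclic order, so $\Theta_j$ depends only on $j$ mod $3$. We call the elements of $\Theta_1\cup\Theta_2\cup\Theta_3$ \emph{hexagrams}. They are the Thelemic configurations of \cite{Fl}.

\begin{prp}\label{face}
The map $\Conf_6\to\Conf_4^3$ which forms $(A,B,C)$ with $x_7=x_1$ is transverse to $X^3$, and the preimage of $X^3$ is $\Theta_1\cup\Theta_2$.
\end{prp}

\begin{proof}
Send $x_2$ to $\infty$ by a M\"obius transformation. Then $B\in X$ says that $x_1$ lies between $x_4$ and $x_5$, and $C\in X$ says that $x_3$ lies between $x_6$ and $x_1$. In particular, the line $x_3x_6$ meets the segment $x_4x_5$. If $A\in X$ were not collinear, then $x_3x_6$ and $x_4x_5$ would be opposite sides of a convex quadrilateral, and this could not happen. So all five finite points lie on a line, say with $x_4<x_1<x_5$. The three conditions now allow exactly the two orders
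\[
x_4<x_6<x_3<x_1<x_5\qquad\text{and}\qquad x_4<x_1<x_5<x_3<x_6,
\]
which give $\Theta_1$ and $\Theta_2$.

For transversality, move the six points onto a line, with finite coordinates $z_i$. Consider a first order displacement with normal components $n_i\in\R^2$. It keeps a quadruple concyclic exactly when, on that quadruple, $n_i$ is a polynomial in $z_i$ of degree at most two. This is the equation
\[
\sum_i \frac{n_i}{\prod_{j\neq i}(z_i-z_j)}=0,
\]
with $i$ and $j$ running over the quadruple. The coefficients alternate in sign along the line, so they have one sign on the first pair of the quadruple and the opposite sign on the second pair.

Suppose that the equations for $A$, $B$ and $C$ all hold. After subtracting a polynomial, we have $n_3=n_4=n_5=n_6=0$. The equation for $B$ then relates $n_1$ and $n_2$ with coefficients of equal sign, and the equation for $C$ relates them with coefficients of opposite sign. Hence $n_1=n_2=0$. The common kernel therefore has codimension six, as required.
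\end{proof}

The next proposition shows that the edges $e_1,\dots,e_6$ cannot collapse along an embedded curve. We allow self-intersections in its statement for later use.

\begin{prp}\label{compact}
Let $\gamma_n\to\gamma$ be a $C^1$-convergent sequence of $\Z$-periodic immersions with immersed limit. Suppose that $t^n_1<\dots<t^n_7\leq t^n_1+1$, that the points $x_i=\gamma_n(t^n_i)$ satisfy $(A,B,C)\in X^3$, and that $t^n\to t$. If $t_i=t_{i+1}$ for some $i\leq 6$, then there is an index $l$ with $\gamma(t_l)=\gamma(t_i)$ and $t_l\not\equiv t_i \pmod \Z$.
\end{prp}

\begin{proof}
The edge $e_i$ occurs in one of the three quadruples. Both arcs of the circle between $x_i$ and $x_{i+1}$ contain another point of that quadruple. The shorter arc lies in the closed ball with diameter $e_i$, so this ball contains such a point $x_l$. Passing to a subsequence, we may fix $l$, and then $\gamma(t_l)=\gamma(t_i)$.

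There is $\ell>0$ such that, for large $n$, the restriction of $\gamma_n$ to any interval of length $\ell$ is strictly monotone in the direction of each of its chords. Since $t^n_l$ lies outside $[t^n_i,t^n_{i+1}]$ modulo $\Z$, and $x_l$ lies in the ball, $t^n_l$ stays a definite distance from $t^n_i$.
\end{proof}

Fix a small $\eta>0$, and let
\[
Q=\{t\in\R^7 : t_{i+1}-t_i\geq\eta \text{ for } i\leq 6,\ \ t_7\leq t_1+1\}/\Z ,
\]
where $\Z$ acts by translating all coordinates. This is a compact $7$-manifold with corners. We call $g(t)=t_1+1-t_7$ the \emph{gap}. The boundary of $Q$ consists of the \emph{face} $F$, where $g=0$, and the \emph{walls}, where $t_{i+1}-t_i=\eta$ for some $i$. The rotation $\rho(t)=(t_2,\dots,t_7,t_2+1)$ generates a free action of $\Z/6$ on $F$.

For a smooth map $\Phi:Q\to\Conf_4^3$, we call $S(\Phi)=\Phi^{-1}(X^3)$ its set of \emph{solutions}. We say that $\Phi$ is \emph{admissible} if the following two conditions hold.
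\begin{itemize}
\item[1)] There is no solution on the walls.
\item[2)] The restriction $\Phi|_F$ is the composition of a smooth map $h:F\to\Conf_6$ with the map of Proposition \ref{face}, and $h$ carries $\rho$ to the shift $(x_1,\dots,x_6)\mapsto(x_2,\dots,x_6,x_1)$.
\end{itemize}
A curve $\gamma$ defines a map $\Phi_\gamma=(A,B,C)$ by setting $x_i=\gamma(t_i)$. By Proposition \ref{compact}, $\Phi_\gamma$ is admissible when $\eta$ is small, and making $\eta$ smaller still adds no solutions.

Let $\Phi$ be admissible. Because $\Z/6$ acts freely, we can perturb $h$ equivariantly to be transverse to the $\Theta_j$. By Proposition \ref{face}, this makes $\Phi|_F$ transverse to $X^3$, and we can extend to a small admissible perturbation of $\Phi$ which is transverse everywhere. Its solution set is a compact $1$-manifold $L$ with $\partial L=h^{-1}(\Theta_1\cup\Theta_2)$. Regard the coordinates $t_k$ as maps $Q\to\R/\Z$.

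\begin{prp}\label{theta}
The chain $(t_1)_*L+(t_2)_*L+(t_3)_*L$ is a cycle. Its class $\theta(\Phi)\in H_1(\R/\Z)=\Z/2$ depends only on the admissible homotopy class of $\Phi$.

Suppose that $\theta(\Phi)=1$, and let $f_1,f_2,f_3:Q\to\R$ be continuous functions with $f_k=f_1\circ\rho^{k-1}$ on $F$. Then the images of $S(\Phi)$ under the three maps $t_k+f_k$ together cover $\R/\Z$.
\end{prp}

\begin{proof}
On $F$ we have $t_k=t_1\circ\rho^{k-1}$, and $\rho$ carries $h^{-1}(\Theta_j)$ to $h^{-1}(\Theta_{j-1})$. The three sets $\rho^{k-1}(\partial L)$, for $k=1,2,3$, therefore cover each point of $h^{-1}(\Theta_1\cup\Theta_2\cup\Theta_3)$ exactly twice. So the boundary of our chain is zero.

An admissible homotopy can be made transverse in the same way. Its solutions form a compact surface in $Q\times[0,1]$, and the contributions of the boundary in $F\times[0,1]$ cancel in pairs just as before. This gives a homology between the cycles at the two ends.

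The cancellation persists when $t_k$ is replaced by $t_k+sf_k$, for $0\leq s\leq1$. Hence $\sum_k(t_k+f_k)_*L$ is a cycle of class $\theta(\Phi)$. If this class is nonzero, the cycle covers the circle. We may take $L$ in an arbitrarily small neighborhood of the compact set $S(\Phi)$, so the last assertion follows.
\end{proof}

\begin{crl}
The class $\theta(\gamma)=\theta(\Phi_\gamma)$ is a knot invariant.
\end{crl}

\begin{proof}
By Proposition \ref{compact}, a single $\eta$ serves for all the curves in an isotopy.
\end{proof}

For a transverse $\Phi$ and a generic $p\in\R/\Z$, the class $\theta(\Phi)$ is the parity of the number of pairs $(t,k)$ with $t\in S(\Phi)$, $k\in\{1,2,3\}$ and $t_k=p$.

\section{Identifying the Invariant}

In this section we show that $\theta=v_2+v_3$ mod $2$. Our reference for Vassiliev invariants is \cite{CDM}. Let $H$ be the chord diagram consisting of two disjoint chords and a third chord which crosses both.

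Recall that $H^2(\Conf_n)$ has a basis of classes $\omega_{ij}$, pulled back from $S^2$ by the direction from the $i$th point to the $j$th. The dual basis consists of the small spheres in which one point orbits another.

\begin{prp}\label{class}
The class dual to $X$ is $\omega_{ac}+\omega_{ad}+\omega_{bc}+\omega_{bd}$.
\end{prp}

\begin{proof}
A small sphere about $c$ meets the circle through $b,c,d$ transversely in two points. Exactly one of them is a position for $a$ at which $\{a,b\}$ separates $\{c,d\}$. On a small sphere about $b$, neither of the two points is such a position. The other four cases are symmetric to these.
\end{proof}

\begin{prp}\label{order}
The invariant $\theta$ has order at most three. Its weight system is $1$ on $H$ and $0$ on every other diagram with three chords.
\end{prp}

\begin{proof}
Let $\gamma$ be a singular knot with $m$ double points $\gamma(u_j)=\gamma(u_j')$, where $m$ is $3$ or $4$. We must compute the sum of $\theta$ over its $2^m$ resolutions.

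Choose small open intervals $I_j\ni u_j$ and $I_j'\ni u_j'$ with disjoint closures. Let $c_j,c_j':\R/\Z\to[0,1]$ be smooth functions which are positive exactly on $I_j$ and $I_j'$ respectively, and equal to $1$ near $u_j$ and $u_j'$. Let $n_j$ be a unit vector normal to both branches at the $j$th double point, and put
\[
\gamma_r=\gamma+\sum_j r_jc_jn_j,\qquad r\in[-\varepsilon,\varepsilon]^m .
\]
For small $\varepsilon$, each $\gamma_r$ is an immersion whose only self-intersections are the original double points with $r_j=0$. The resolutions are the curves $\gamma_{\varepsilon\sigma}$ with $\sigma\in\{\pm1\}^m$.

Next we define cutoff functions. Let $g_0>0$ be very small, and let $\psi$ be a smooth function with values in $[0,1]$ such that $\psi(0)=0$ and $\psi=1$ on $[g_0,1]$. For $c=c_j$ or $c_j'$, set
\[
[c](t)=1-\bigl(1-\psi(g(t))\,c(t_7)\bigr)\prod_{i=1}^6\bigl(1-c(t_i)\bigr),
\]
and let $\phi_j=[c_j][c_j']$. The function $\phi_j$ is $\rho$-invariant on $F$. It vanishes unless each of $I_j$ and $I_j'$ contains one of the $t_i$. It equals $1$ whenever $u_j$ and $u_j'$ both occur among the $t_i$. (If one of them is $t_7$ and the gap is less than $g_0$, then the corresponding $c(t_1)$ is $1$.)

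For $0\leq s\leq 1$, form $(A,B,C)$ from the points $x_i=\gamma_r(t_i)$, where now
\[
r_j=\varepsilon\sigma_j\bigl(1-s+s\phi_j(t)\bigr).
\]
If $u_j$ and $u_j'$ both occur among the $t_i$, then $r_j\neq0$. So distinct parameters always give distinct points, and Proposition \ref{compact} shows that this homotopy is admissible for small $\eta$. It joins the map of the resolution $\gamma_{\varepsilon\sigma}$ to a map $\Phi_\sigma$ with the following property: if $\phi_j(t)=0$, then $\Phi_\sigma(t)$ does not depend on $\sigma_j$. We make all the $\Phi_\sigma$ transverse by adding the same small generic perturbation to each of them, which preserves this property.

Choose a generic $p$ away from the intervals. The sum we want is the parity of the number of triples $(\sigma,t,k)$ with $t\in S(\Phi_\sigma)$, $k\in\{1,2,3\}$ and $t_k=p$. The triples for which some $\phi_j(t)$ vanishes cancel in pairs, by changing $\sigma_j$ for the least such $j$. In any other triple, each of the $2m$ intervals contains one of the six parameters other than $t_k$. This is impossible for $m=4$, so $\theta$ has order at most three.

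Now let $m=3$, and fix $k$. The remaining $t$ lie in the box $\prod_j(I_j\times I_j')$. By genericity there are no solutions on its boundary. On the box, $\phi_j$ is the product of the values of $c_j$ and $c_j'$ at the two coordinates of the $j$th factor. The two copies of the closure of $I_j\times I_j'$ given by $\sigma_j=\pm1$ glue along their boundaries to form a sphere. So the eight copies of the box fit together to form $(S^2)^3$, and we are counting the intersections of this cycle with $X^3$.

On the $j$th sphere, the difference between the two points near the $j$th double point is a positive multiple of $n_j$ exactly once, and transversely. Hence $\omega_{il}$ pulls back to the generator of the $j$th sphere if $x_i$ and $x_l$ are these two points. All the other classes $\omega_{il}$ pull back to zero. By Proposition \ref{class}, our count is the value on $(S^2)^3$ of
\[
(\omega_{35}+\omega_{36}+\omega_{45}+\omega_{46})\,
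(\omega_{14}+\omega_{15}+\omega_{24}+\omega_{25})\,
(\omega_{26}+\omega_{27}+\omega_{36}+\omega_{37}).
\]
A term of this product amounts to a choice of one endpoint on each of $e_1,\dots,e_6$. For it to contribute, the chosen endpoints must be the six vertices other than $x_k$. There is only one such choice: each edge must use its endpoint farther along the path from $x_k$. Number those six vertices $1,\dots,6$ in cyclic order, starting after $x_k$. For $k=1,2,3$, the surviving term pairs them respectively as
\[
\{14,\,26,\,35\},\qquad\{36,\,15,\,24\},\qquad\{25,\,13,\,46\}.
\]
These are exactly the three ways in which $H$ can be read from a base point. The total over $k$ is therefore $1$ if the chord diagram of $\gamma$ is $H$, and $0$ otherwise.
\end{proof}

\begin{prp}\label{trefoil}
The invariant $\theta$ vanishes on the unknot and on the trefoil.
\end{prp}

\begin{proof}
For odd $q$, consider the curve $\frac1{\sqrt2}(e^{4\pi it},e^{2\pi iqt})$ in $S^3\subset\mathbb{C}^2$, and project it stereographically from a point off the curve. We get an unknot for $q=1$ and a trefoil for $q=3$. We claim that there are no solutions.

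If the points with parameters $a<b<c<d$ form a quadruple in $X$, then the corresponding chords $ab$ and $cd$ in $\mathbb{C}^2$ cross at a point interior to both. If $d-a\leq\frac12$, however, the first coordinate goes at most once around a circle, and the two chords project to chords of that circle with disjoint interiors. So $d-a>\frac12$. Applying this to $A$ gives $t_6-t_3>\frac12$. Applying it to $C$, with the parameters $t_6<t_7<t_2+1<t_3+1$, gives $t_3+1-t_6>\frac12$. These inequalities are incompatible.
\end{proof}

\begin{prp}\label{identify}
We have $\theta=v_2+v_3$ mod $2$.
\end{prp}

\begin{proof}
We use two standard facts \cite{CDM}. An invariant of order at most two is zero if it vanishes on the unknot and a trefoil. Modulo the one-term and four-term relations, the group of diagrams with three chords is generated by $H$.

The invariant $v_2+v_3$ mod $2$ vanishes on the unknot and both trefoils, but not on $4_1$, where $v_2=-1$ and $v_3=0$. It therefore has order exactly three, and its weight on $H$ is $1$. By Proposition \ref{order}, it differs from $\theta$ by an invariant of order at most two. By Proposition \ref{trefoil}, the difference is zero.
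\end{proof}

\section{Constructing the Inscribed Figure-Eight}

From now until the proof of Theorem \ref{main}, $\gamma$ is an analytic curve with $\theta(\gamma)=1$. It is knotted, hence not planar, so it meets each plane in finitely many points. We first describe two configurations which lead to a figure-eight, and then show that one of them occurs on $\gamma$.

Call seven distinct points $x_1,\dots,x_7$ a \emph{woven path} if they are not coplanar and, in each of $A$, $B$ and $C$, the two segments meet in a single point interior to both. Let $\Pi_A,\Pi_B,\Pi_C$ be the planes of the three quadruples, and let $e_7$ be the closing segment from $x_7$ to $x_1$.

\begin{prp}\label{woven}
In a woven path, the lines of $e_1$ and $e_6$ are skew, and $e_7$ crosses $\Pi_A$ at a single point $w$ which is on neither line. Suppose that $w\notin e_3\cup e_4\cup e_5$. Then the closed heptagon is a singular knot with three double points, and one of its resolutions is a figure-eight. Every resolution can be obtained by moving $x_4$, $x_1$ and $x_7$ slightly along any given arcs which are transverse to $\Pi_A$, $\Pi_B$ and $\Pi_C$ respectively.
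\end{prp}

\begin{proof}
If $x_2$ lay in $\Pi_A$, then so would $x_1$ and $x_7$. So we may regard $\Pi_A$ as horizontal, with $x_2$ above it. The edge $e_1$ crosses $\Pi_A$ at an interior point of $e_4$, so $x_1$ is below $\Pi_A$. The edges $e_2$ and $e_6$ meet $\Pi_A$ only at $x_3$ and $x_6$, and $x_7$ is above $\Pi_A$.

The line $x_3x_6=\Pi_A\cap\Pi_C$ misses $e_4$, because $x_3x_6$ and $x_4x_5$ are opposite sides of a convex quadrilateral. Hence the line of $e_1$ meets $\Pi_C$ only at $x_2$, and so it is skew to the line of $e_6$. It follows that the path $e_1\cup\dots\cup e_6$ has no self-intersections apart from the three given ones. Also, $e_7$ meets $\Pi_C$ only at $x_7$, and meets the line of $e_1$ only at $x_1$. Away from its endpoints, then, $e_7$ can meet the path only at $w$. This proves the assertions about the lines and the double points.

The resolution of a nearby heptagon is determined by the signs of the volumes of the tetrahedra $A$, $B$ and $C$. Of the three moving points, $A$ contains only $x_4$, $B$ contains only $x_4$ and $x_1$, and $C$ contains only $x_7$. The Jacobian of the three volumes is therefore triangular, and it is nonsingular by transversality. So all eight resolutions occur, and they are all heptagons.

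The double points are met in the order $B,C,A,B,A,C$, which gives the chord diagram $H$. By Proposition \ref{order}, some resolution has $\theta=1$. A heptagonal knot is an unknot, a trefoil or a figure-eight \cite{Ra,Ca}. By Propositions \ref{trefoil} and \ref{identify}, $\theta$ vanishes on the unknot and both trefoils, so this resolution is a figure-eight.
\end{proof}

We say that $\gamma$ has a \emph{transverse woven path} if, for some $t_1<\dots<t_7<t_1+1$, the points $x_i=\gamma(t_i)$ form a woven path and $\gamma$ is transverse to $\Pi_A$ at $x_4$, to $\Pi_B$ at $x_1$, and to $\Pi_C$ at $x_7$. The closing segment may still hit the path, and this is why we need an eighth vertex.

\begin{prp}\label{octagon}
If $\gamma$ has a transverse woven path, then it has an inscribed figure-eight octagon, and there are curves arbitrarily $C^\infty$-close to $\gamma$ which have inscribed figure-eight heptagons.
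\end{prp}

\begin{proof}
Choose $t_8$ slightly greater than $t_7$ so that $x_8=\gamma(t_8)$ avoids the plane $x_1x_6x_7$ and the three planes spanned by $x_1$ and one of $e_3,e_4,e_5$. The segment $x_8x_1$ then crosses $\Pi_A$ at a point $w'$ near $w$ which is not on $e_3\cup e_4\cup e_5$. The octagon $x_1\dots x_8$ is a singular knot with three double points.

There is a unique line through $w'$ which meets the skew lines of $e_1$ and $e_6$. It meets them at points $x_1'$ and $x_7'$ near $x_1$ and $x_7$. The heptagon $x_1'x_2\dots x_6x_7'$ has the same three double points and satisfies the hypothesis of Proposition \ref{woven}.

The heptagon and the octagon are equivalent singular knots. Indeed, outside two small balls about $x_1$ and $x_7$, one is carried to the other by a small rotation of the closing line about $w'$. Inside each ball, both are arcs of at most three segments, and hence unknotted. So some resolution of the octagon is a figure-eight. The Jacobian computation in Proposition \ref{woven} shows that we can realize it by varying $t_4$, $t_1$ and $t_7$.

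For the second assertion, perturb $\gamma$ near $t_1$ and $t_7$ so that it passes through $x_1'$ and $x_7'$. The perturbation is small when $t_8$ is close to $t_7$, so transversality persists, and Proposition \ref{woven} applies.
\end{proof}

An inscribed hexagram is called \emph{good} if it is not collinear and $\gamma$ is tangent to its plane at no more than two of its six vertices.

\begin{prp}\label{hexagram}
If $\gamma$ has a good hexagram, then it has an inscribed figure-eight heptagon and an inscribed figure-eight octagon.
\end{prp}

\begin{proof}
Take the plane of the hexagram to be horizontal, at height zero. Four of its six cyclic relabelings lie in $\Theta_1\cup\Theta_2$, so we may choose one of these in which $\gamma$ is transverse to the plane at $x_1$. Put $t_7=t_1+1$ and $x_7=x_1$. By Proposition \ref{face}, the segments in each of $A$, $B$ and $C$ cross.

We lift each $x_i$ vertically to a height $\lambda_i$. Set $\lambda_3=\lambda_4=\lambda_5=\lambda_6=0$ and $\lambda_2=1$. Choose $\lambda_1<0$ so that the lift of $e_1$ crosses $e_4$, and choose $\lambda_7>0$ so that the lifts of $e_6$ and $e_2$ cross. The result is a woven path whose closing segment is vertical and misses $e_3\cup e_4\cup e_5$. By Proposition \ref{woven}, after small changes to $\lambda_4$, $\lambda_1$ and $\lambda_7$, the lifted heptagon $P$ is a figure-eight. We still have $\lambda_1\neq\lambda_7$. Subtracting an affine function from the heights only shears $P$, so we may assume that $\lambda_i=0$ at the points of tangency.

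For small $\varepsilon$ of either sign, choose $t_i(\varepsilon)$ near $t_i$ so that $\gamma(t_i(\varepsilon))$ has height $\varepsilon\lambda_i$. At the points of tangency take $t_i(\varepsilon)=t_i$, and elsewhere use the inverse function theorem. For one of the two signs of $\varepsilon$ we have $t_7(\varepsilon)<t_1(\varepsilon)+1$, and so we get an inscribed heptagon. After all heights are divided by $\varepsilon$, this heptagon converges to $P$ as $\varepsilon\to0$. For small $\varepsilon$ it is therefore a figure-eight, since that knot is its own mirror image. Adding a generic vertex close to an existing one gives an octagon of the same type.
\end{proof}

It remains to find one of these two configurations. The solutions of $\Phi_\gamma$ might all be degenerate, so we introduce three parameters. For $a=(a_A,a_B,a_C)\in(0,\alpha)^3$, define $\Phi^a$ by making the following replacements in $\Phi_\gamma$, where $g$ is the gap:
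\[
\begin{aligned}
x_3&\mapsto x_3+a_A\,g\,(x_4-x_3) &&\text{in } A,\\
x_1&\mapsto x_1+a_B\,g\,(x_2-x_1) &&\text{in } B,\\
x_7&\mapsto x_7+a_C\,g\,(x_6-x_7) &&\text{in } C.
\end{aligned}
\]
Thus one point of each quadruple slides a little way into its own edge, and nothing changes on $F$. Since $Q$ is compact, for small $\alpha$ the map $\Phi^a$ is admissibly homotopic to $\Phi_\gamma$, and no sliding point reaches another point of its quadruple.

We continue to write $x_i=\gamma(t_i)$ and $A,B,C$ for the original points and quadruples. At a solution of $\Phi^a$, each of $A,B,C$ either consists of two crossing segments, or is collinear and lies in $X$. If $g>0$ and the segments cross, the intersecting chords theorem determines the corresponding coordinate of $a$ as an analytic function of the four points and $g$. Let $D^a\subset S(\Phi^a)$ be the compact set of solutions at which $B$ and $C$ are both collinear.

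We need some standard facts about dimension. A relatively open subset of a real analytic set is a countable union of connected analytic submanifolds, or strata \cite{BM}. By the constant rank theorem, a smooth map with finite fibers cannot lower the dimension of such a set. By Sard's theorem, if the set has dimension at most $d$, then almost every fiber of a smooth map from it to $\R^d$ is countable.

\begin{prp}\label{dimension}
The triples of distinct collinear points of $\gamma$ form a set of dimension at most one. Only countably many planes are tangent to $\gamma$ at three noncollinear points.
\end{prp}

\begin{proof}
A line meets $\gamma$ in finitely many points. So if the first assertion failed, there would be smooth functions $u$ and $\mu\neq0,1$ on an open set of pairs $(s,t)$ with $\gamma(u)=(1-\mu)\gamma(s)+\mu\gamma(t)$. Differentiating shows that, modulo $\gamma(t)-\gamma(s)$, both $\gamma'(s)$ and $\gamma'(t)$ are multiples of $\gamma'(u)$. Hence $\gamma'(s)$, $\gamma'(t)$ and $\gamma(t)-\gamma(s)$ are linearly dependent. Fix $s$, and project along the tangent line at $\gamma(s)$. On an interval of $t$, the projected curve moves radially. An arc of $\gamma$ then lies in a plane, which is a contradiction.

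The second assertion also follows from \cite{Hu}, but here is a short proof. Consider a smooth path of noncollinear triples, with $\gamma$ tangent to the plane of each triple at all three points. Let $\ell_s$ be an affine function defining the plane at time $s$. Differentiate the equations which say that $\ell_s$ vanishes at the three points. By tangency, $\partial_s\ell_s$ vanishes at them too, so it is a multiple of $\ell_s$. The plane is thus constant along the path, and hence on each stratum of the set of such triples.
\end{proof}

\begin{prp}\label{countable}
Suppose that $\gamma$ has no transverse woven path and no good hexagram. Then $S(\Phi^a)\setminus D^a$ is countable for almost every $a$.
\end{prp}

\begin{proof}
A solution on $F$ which is not in $D^a$ is a noncollinear hexagram. As it is not good, it lies in one of the countably many planes of Proposition \ref{dimension}. So there are only countably many such solutions. We divide the solutions with $g>0$ outside $D^a$ into three cases.

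\emph{Case 1: some quadruple is collinear.} If $A$ and one other quadruple are collinear, then the third has three points on the same line, and is collinear too. Since we are outside $D^a$, exactly one quadruple is collinear. All seven points are then coplanar. Indeed, if $A$ is collinear, they lie in the plane spanned by $A$ and $x_2$. If $B$ or $C$ is collinear, then $x_2$ lies in the plane of $A$, and hence so do $x_1$ and $x_7$.

Such a configuration is determined, up to finitely many choices, by a collinear triple and one further point of $\gamma$ spanning the plane. By Proposition \ref{dimension}, these configurations form a set of dimension at most two. The two noncollinear quadruples determine two coordinates of $a$. For almost every $a$, therefore, there are countably many solutions of this kind.

\emph{Case 2: no quadruple is collinear, and the seven points are coplanar.} The plane determines the configuration up to finitely many choices, so these configurations form a set of dimension at most three. Each of them determines $a$, and we conclude as before.

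\emph{Case 3: the points form a woven path.} By assumption, $\gamma$ is tangent to $\Pi_A$ at $x_4$, to $\Pi_B$ at $x_1$, or to $\Pi_C$ at $x_7$. The pairs consisting of a parameter and a plane tangent to $\gamma$ at that parameter form a surface. In the three respective situations, the configuration is determined up to finitely many choices by
\[
(t_4,\Pi_A)\text{ and }t_2,\qquad (t_1,\Pi_B)\text{ and }t_3,\qquad (t_7,\Pi_C)\text{ and }t_4 .
\]
This is because each plane contains finitely many points of $\gamma$, and any three points of a quadruple determine its plane. So we again have a set of dimension at most three, on which $a$ is determined.
\end{proof}

The set $D^a$ can be large, for example if many lines meet $\gamma$ in six points. We avoid it by using the functions $f_k$ of Proposition \ref{theta}.

\begin{prp}\label{inner}
There are continuous functions $f_1,f_2,f_3:Q\to\R$, with $f_k=f_1\circ\rho^{k-1}$ on $F$, such that for every $t\in D^a$ the point $\gamma(t_k+f_k(t))$ lies strictly between two other points of $\gamma$.
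\end{prp}

\begin{proof}
When $x_1,\dots,x_6$ are collinear and $k\in\{1,2,3\}$, let $k'$ be the least index with $k'\geq k$ for which $x_{k'}$ is not one of the two outermost of these six points. We call this the \emph{standard rule}. It is locally constant on collinear sextuples. We first define a locally constant choice of $k'$ on all of $D^a$.

Suppose that $t\in D^a$ and that the lines of $B$ and $C$ are different. They meet at $x_2$, and they carry the opposite sides $x_4x_5$ and $x_3x_6$ of the convex quadrilateral $A$. So $x_4$ and $x_5$ lie on one ray from $x_2$, and $x_3$ and $x_6$ lie on another. Since $e_3$ crosses $e_5$, the point $x_5$ is nearer to $x_2$ than $x_4$ is if and only if $x_3$ is nearer than $x_6$. Together with $B,C\in X$, this leaves three possibilities for the orders of the points along the two lines, up to reversal. They are listed below.
\[
\begin{array}{c|c|c}
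\text{order of } B & \text{order of } C & (1',2',3')\\ \hline
x_2,x_5,x_1,x_4 & x_2,x_7,x_3,x_6 & (1,3,3)\\
x_2,x_4,x_1,x_5 & x_2,x_6,x_3,x_7 & (1,3,3)\\
x_2,x_4,x_1,x_5 & x_7,x_2,x_6,x_3 & (1,2,4)
\end{array}
\]
Let $D'$ be the set of all $t\in D^a$ with one of these three pairs of orders, whether or not the two lines are different. It is open and closed in $D^a$. On $D'$, define $k'$ by the last column. On $D^a\setminus D'$ all the points are collinear, and we use the standard rule. In every case $x_{k'}$ lies strictly between two of the other points.

On $D'\cap F$, the table agrees with the standard rule. In the first two rows, $x_2$ is an outermost point of the collinear hexagram, while $x_1$ and $x_3$ are not. In the third row, setting $x_7=x_1$ gives the order $x_5,x_1,x_4,x_2,x_6,x_3$.

Now consider the closed, $\rho$-invariant set of all $t\in F$ which give collinear hexagrams. On it, define $f(t)=t_{1'}-t_1$ by the standard rule, and extend $f$ continuously to $F$. Put $f_k=f\circ\rho^{k-1}$ on $F$ and $f_k=t_{k'}-t_k$ on $D^a$. These definitions agree on the overlap. Extend each $f_k$ to $Q$ by the Tietze theorem. For $t\in D^a$ we then have $\gamma(t_k+f_k(t))=x_{k'}$.
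\end{proof}

\begin{prp}\label{dichotomy}
The curve $\gamma$ has a transverse woven path or a good hexagram.
\end{prp}

\begin{proof}
Suppose not. Choose $a$ as in Proposition \ref{countable}, and then choose the $f_k$ as in Proposition \ref{inner}. Let $\gamma(p)$ be a point of the curve at maximal distance from the origin. It is not strictly between two other points of $\gamma$. The images of $D^a$ under the three maps $t_k+f_k$ are compact and miss $p$, so they miss an interval about $p$. The rest of $S(\Phi^a)$ is countable, and its images cannot cover this interval. Since $\theta(\Phi^a)=1$, this contradicts Proposition \ref{theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{identify}, an analytic curve of type $K$ has $\theta=1$. Propositions \ref{dichotomy}, \ref{octagon} and \ref{hexagram} give it an inscribed figure-eight octagon. They also show that it is a $C^\infty$ limit of curves with inscribed figure-eight heptagons. Analytic curves are dense, so curves with such heptagons are dense. They form an open set because the type of a polygonal knot is unchanged by small motions of its vertices.
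\end{proof}

\section{Other Knot Types}

We first show that Theorem \ref{main} does not extend to all nontrivial knots.

\begin{prp}\label{torus}
For each odd $q$, there is an analytic curve of the type of the $(2,q)$ torus knot in which no inscribed polygon is a figure-eight.
\end{prp}

\begin{proof}
Take $\gamma(t)=\bigl((1+\varepsilon\cos2\pi qt)e^{4\pi it},\ \sin2\pi qt\bigr)\in\mathbb{C}\times\R$, with $\varepsilon>0$ small. Its projection to $\mathbb{C}$ has positive curvature, and its tangent turns around twice. So every nonzero linear function has four critical points on the projection, and every line meets the projection at no more than four parameter values. The projection of an inscribed polygon therefore crosses a generic line at most four times.

Move the vertices of an inscribed polygonal knot slightly along $\gamma$ so that its projection is a knot diagram. Suppose that its chord diagram contains $H$. The two disjoint chords cut off two closed loops of the projection, and the third chord is a crossing between these loops. Near that crossing there is a point about which both loops have odd winding number. A generic line through this point crosses each loop at least twice. We can choose the line so that it also crosses the remaining part of the polygon. This gives five crossings, which is impossible.

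Since there is no $H$, the chords fall into classes such that two distinct chords cross exactly when they are in the same class. The diagram is then a connected sum of diagrams in which all chords cross, and these are diagrams of closed $2$-braids. So the polygon is trivial or a connected sum of torus knots, and it is not a figure-eight.
\end{proof}

For Theorem \ref{general} we use the following result of Goussarov \cite{Go}, as stated in \cite[Theorem 1]{BN}. Choose $m$ disjoint arcs of a knot, and for each arc choose a detour with the same endpoints. Suppose that the detours are disjoint from one another and meet the knot only at their endpoints. If $v$ has order at most $d$ and $m>2d$, then the alternating sum of $v$ over the $2^m$ knots obtained by taking subsets of the detours is zero.

\begin{proof}[Proof of Theorem \ref{general}]
A sufficiently fine inscribed polygon has type $K$. Since $\gamma$ meets each plane finitely often, we may choose one with no four coplanar vertices. The segments joining its vertices then meet only at common endpoints, and any three or more of the vertices span an inscribed polygonal knot.

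Let $P$ be one of these polygons, with at least $4d+2$ vertices. Choose $2d+1$ of its vertices, no two of them adjacent. Deleting one of these replaces two edges by a single edge, which is a detour. If two detours share an endpoint, we separate them by pulling that endpoint apart into a short arc, which changes none of the knot types. By Goussarov's theorem, $v(P)$ is a signed sum of the values of $v$ on inscribed polygons with fewer vertices. The theorem follows by induction on the number of vertices.
\end{proof}

\begin{crl}\label{genus}
If the Conway polynomial of $K$ has degree $2m>0$, then every analytic curve of type $K$ has an inscribed polygon of genus at least $m$ with at most $8m+1$ vertices.
\end{crl}

\begin{proof}
The coefficient of $z^{2m}$ is an invariant of order at most $2m$, and it vanishes on knots of genus less than $m$.
\end{proof}

\section{Questions}

Taniyama \cite{Ta} proved two theorems about knot projections. Every projection of a nontrivial knot is also a projection of a trefoil. Every projection of a knot with a prime factor other than a $(2,q)$ torus knot is also a projection of the figure-eight. Theorem \ref{main} and Proposition \ref{torus} suggest that inscribed polygons follow the pattern of the second theorem.

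\begin{cnj}
Every analytic curve of type $K$ has an inscribed figure-eight heptagon if and only if $K$ has a prime factor which is not a $(2,q)$ torus knot.
\end{cnj}

Our invariant is defined only mod $2$, and says nothing about knots such as $6_2$. Even when it is nonzero, we have proved the statement for all analytic curves only with eight vertices. The eighth vertex is needed only if the closing segment of every transverse woven path meets the path, and we do not know whether this can happen.

Hexagons detect $v_2$ by \cite{Hu}, and octagons detect $v_2+v_3$ mod $2$ by Theorem \ref{main}. Can the bound $4d+1$ in Theorem \ref{general} be lowered to $2d+2$?

Finally, only finitely many knot types can be made with a given number of edges. Corollary \ref{genus} therefore gives finite lists of knots of arbitrarily large genus, some member of which is unavoidable, but it does not say which member. Given any knot $J$, are there a knot type $K$ and a number $n$ such that every analytic curve of type $K$ has an inscribed $n$-gon of type $J$? Can one always take $K=J$?

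\end{document}
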